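\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\RA}[1]{R\langle\!\langle #1\rangle\!\rangle}
\newcommand{\m}{\mathfrak m}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\Nin}{N_{\mathrm{in}}}
\newcommand{\Nout}{N_{\mathrm{out}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\red}{red}

\begin{document}

\title[Mutations of strongly primitive species with potentials]{Mutations of strongly primitive species with potentials: a short proof}
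\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16G10, Secondary 16G20, 13F60}
\keywords{Species, potential, splitting theorem, mutation, decorated representation}

\begin{abstract}
Labardini-Fragoso and Zelevinsky proved that mutations of strongly primitive species with potentials, and of their decorated representations, are well defined and involutive up to right-equivalence. We give a short self-contained proof. Two reduced parts of a potential are compared by killing half of the trivial arrows of one splitting and the opposite half of the other. Mutation of a representation is characterized by an exchange of two subspaces and of two integers. The proof includes the case of ordinary quivers with potentials over any field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Derksen, Weyman and Zelevinsky \cite{DWZ} lifted quiver mutation to quivers with potentials and their representations, and their construction has become a standard tool for skew-symmetric cluster algebras. Labardini-Fragoso and Zelevinsky \cite{LZ} extended it to the species of those skew-symmetrizable matrices that have a skew-symmetrizer with pairwise coprime entries.

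Recall that a strongly primitive species with potential, or \emph{SP}, is mutated at a vertex $k$ in two steps. The \emph{premutation} $\wt\mu_k$ adds composite arrows, reverses the arrows at $k$, and adds a cubic term to the potential. Then a trivial quadratic summand is split off, and the reduced SP that remains is the \emph{mutation} $\mu_k$. Both steps involve choices, and most of the work lies in showing that the choices do not matter. The main result of \cite{LZ}, which is spread there over several statements, is the following.

\begin{thm}\label{thm:main}
Let $(A,S)$ be an SP. In \textup{(b)} and \textup{(c)}, let $k$ be a vertex that lies on no $2$-cycle.
\begin{itemize}
\item[(a)] $(A,S)$ is right-equivalent to the direct sum of a reduced SP and a trivial SP. The right-equivalence classes of the summands depend only on that of $(A,S)$.
\item[(b)] The right-equivalence classes of $\wt\mu_k(A,S)$ and $\mu_k(A,S)$ depend only on that of $(A,S)$. If $(A,S)$ is reduced, then $\mu_k^2(A,S)$ is right-equivalent to $(A,S)$.
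\item[(c)] The reduced part, premutation and mutation of a decorated representation $\M$ of $(A,S)$ are decorated representations whose right-equivalence classes depend only on that of $\M$. If $(A,S)$ is reduced, then $\mu_k^2(\M)$ is right-equivalent to $\M$.
\end{itemize}
\end{thm}

In \cite{LZ}, part (a) is Theorem 7.11, part (b) is Theorem 8.3, Corollary 8.5 and Theorem 8.10, and part (c) is Propositions 12.4, 12.8--12.10 and Theorem 12.11. We prove all three parts using only linear algebra and substitution in formal series.

The paper is organized as follows. Sections \ref{sec:assumptions} and \ref{sec:paths} contain the definitions and two elementary lemmas.

Section \ref{sec:reduction} proves (a). For uniqueness, \cite{LZ} invokes the proof in \cite{DWZ}, which rests on an appendix about $D$-algebras. We replace that proof by one observation. If
\[
W(\bx)+\sum y_rz_r\qquad\text{and}\qquad W'(\bx')+\sum y'_rz'_r
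\]
are two splittings of the same potential, then both quadratic terms vanish modulo the $y_r$ and the $z'_r$. With the right labeling, the quotient is freely generated by $\bx$, and also by $\bx'$.

Section \ref{sec:mutations} proves (b). The reversed arrows generate the duals of two projective modules over the algebra of paths with both ends different from $k$. Hence isomorphisms act on them by transport of structure. Section \ref{sec:nondeg} deduces the existence of nondegenerate potentials.

Section \ref{sec:reps} proves (c). Once a decorated representation is known away from $k$, it is determined by two subspaces and two integers. Premutation exchanges the subspaces and exchanges the integers. Independence of choices, compatibility with right-equivalences and involutivity all follow from this description. Section \ref{sec:invariant} deduces that finite-dimensionality of Jacobian algebras is preserved by mutations.

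Section \ref{sec:other} compares the proof with earlier work and records which steps are borrowed. No result of \cite{DWZ} or \cite{LZ} is assumed.

\section{Assumptions}\label{sec:assumptions}

We keep the hypotheses of \cite{LZ}. All quivers are finite and loop-free, on a fixed vertex set $Q_0$, which we order totally. An arrow $c$ goes from $t(c)$ to $h(c)$. The weights $d_i$ $(i\in Q_0)$ are pairwise coprime positive integers with product $d$. The field $F$ contains a primitive $d$th root of unity, $E/F$ is a cyclic Galois extension of degree $d$, and $F_i/F$ is its subextension of degree $d_i$. Consequently $d_i\ne0$ in $F$, and
\[
F_{ij}=F_i\otimes_FF_j\quad\text{is a field for }i\neq j.
\]

Fix eigenbases $\B_i=\{1,v_i,\dots,v_i^{d_i-1}\}$ of $F_i/F$, with $v_i^{d_i}\in F^\times$. Let $\tau:F_i\to F$ take the coefficient of $1$. The bases $(\omega)_{\omega\in\B_i}$ and $(\omega^{-1})_{\omega\in\B_i}$ are dual for the symmetric form $\tau(uu')$. Therefore, in $F_i\otimes_FF_i$,
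\begin{equation}\label{eq:casimir}
\sum_{\omega}\omega\otimes\omega^{-1}=\sum_\omega\omega^{-1}\otimes\omega,
\qquad
\sum_\omega u\omega\otimes\omega^{-1}=\sum_\omega\omega\otimes\omega^{-1}u\quad(u\in F_i).
\end{equation}
Taking all $d_i=1$ gives the setting of \cite{DWZ}.

\section{Complete path algebras and potentials}\label{sec:paths}

Let $R=\bigoplus_iF_i$, with primitive idempotents $e_i$. The \emph{arrow span} of a quiver $Q$ is the $R$-bimodule $A=\bigoplus_{i\ne j}A_{ij}$, where $A_{ij}=e_iAe_j$ is the $F_{ij}$-vector space with basis the arrows $j\to i$. The \emph{complete path algebra} is
\[
\Lambda=\RA{A}=\prod_{\ell\ge0}A^\ell,\qquad A^\ell=A^{\otimes_R\ell},
\]
with the topology given by the powers of $\m=\prod_{\ell\geq1}A^\ell$. Each element is uniquely a possibly infinite $F$-linear combination of \emph{paths} $\omega_0c_1\omega_1\cdots c_\ell\omega_\ell$. Here the $c_s$ are arrows with $t(c_s)=h(c_{s+1})$, and each $\omega_s$ lies in the eigenbasis at its vertex. We call the elements of $e_{h(c)}\Lambda e_{t(c)}$ \emph{parallel} to $c$. Homomorphisms of complete path algebras are required to fix $R$ pointwise.

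\begin{lemma}\label{lem:subst}
Homomorphisms $\varphi:\Lambda\to\Lambda'$ are continuous, and correspond bijectively to choices of elements $\varphi(c)\in e_{h(c)}\Lambda'e_{t(c)}$ for the arrows $c$. Such a $\varphi$ is an isomorphism if and only if it induces a bijection $\m/\m^2\to\m'/\m'^2$.
\end{lemma}

\begin{proof}
As there are no loops, $\varphi(A)\subseteq\m'$. So $\varphi$ maps $\m^\ell=A^\ell\Lambda$ into $\m'^\ell$, and is given by substitution. Conversely, every such substitution converges and defines a homomorphism. The map induced on $\m^\ell/\m^{\ell+1}$ is the $\ell$th tensor power of the one induced on $\m/\m^2$. The last assertion follows by completeness.
\end{proof}

\begin{defi}
A \emph{system of arrows} of $\Lambda$ is a family of elements of the spaces $e_i\m e_j$, $i\ne j$, whose classes form $F_{ij}$-bases of the spaces $e_i(\m/\m^2)e_j$.
\end{defi}

By Lemma \ref{lem:subst}, $\Lambda$ is the complete path algebra on any of its systems of arrows. In particular, if a system is divided into two parts $\bx$ and $\by$, then
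\begin{equation}\label{eq:retract}
\Lambda=\RA{\bx}\oplus(\by),
\end{equation}
where $\RA{\bx}$ is the complete path algebra on $\bx$ and $(\by)$ is the closed ideal generated by $\by$.

\begin{defi}
A \emph{potential} $S$ is a possibly infinite linear combination of cyclic paths of positive length, and the pair $(A,S)$ is an \emph{SP}. Two potentials are \emph{cyclically equivalent}, written $S\sim S'$, if $S-S'$ lies in the closed span of the commutators. A \emph{right-equivalence} $(A,S)\to(A',S')$ is an isomorphism $\varphi:\Lambda\to\Lambda'$ with $\varphi(S)\sim S'$. The \emph{direct sum} of two SPs is $(A\oplus A',S+S')$.
\end{defi}

Cyclic equivalence amounts to rotating cyclic paths. Thus a potential modulo $\sim$ is uniquely a possibly infinite linear combination of \emph{necklaces}, that is, of cyclic words $\omega_0c_1\cdots\omega_{\ell-1}c_\ell$ taken up to rotation. (In \cite{LZ} cyclically equivalent terms of $S$ are assumed to have been collected, which makes no difference here.)

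The \emph{cyclic derivative} $\partial_c$ is the continuous linear map defined on cyclic paths by
\[
\partial_c(\omega_0c_1\cdots c_\ell\omega_\ell)=\sum_{s:\,c_s=c}\omega_sc_{s+1}\cdots c_\ell\omega_\ell\omega_0c_1\cdots c_{s-1}\omega_{s-1}.
\]
It is constant on cyclic equivalence classes. The \emph{Jacobian ideal} $J(S)$ is the closed ideal generated by all $\partial_cS$, and $\mathcal P(A,S)=\Lambda/J(S)$ is the \emph{Jacobian algebra}. We call a left module \emph{nilpotent} if it is finite-dimensional and killed by a power of $\m$. A \emph{representation} of $(A,S)$ is a nilpotent module killed by $J(S)$. The modules $\Lambda/(J(S)+\m^\ell)$ show that
\begin{equation}\label{eq:ann}
J(S)\text{ is the intersection of the annihilators of the representations of }(A,S).
\end{equation}

\begin{lemma}\label{lem:J}
The ideal $J(S)$ does not depend on the system of arrows used to compute it. Hence a right-equivalence $(A,S)\to(A',S')$ maps $J(S)$ onto $J(S')$.
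\end{lemma}

\begin{proof}
Let $M$ be a nilpotent module and put $M_i=e_iM$. Consider the algebra maps $\chi:\Lambda\to\End_F(M)[\varepsilon]/(\varepsilon^2)$ that lift the action on $M$, agree with it on $R$, and kill a power of $\m$. They are given by $\chi(c)=c_M+\varepsilon\xi_c$ with arbitrary $\xi_c\in\Hom_F(M_{t(c)},M_{h(c)})$, and
\[
\tr\chi(S)=\tr S_M+\varepsilon\sum_c\tr\bigl(\xi_c\,(\partial_cS)_M\bigr).
\]
So $J(S)M=0$ if and only if $\tr\chi(S)$ is independent of $\chi$. This condition does not mention arrows. Now apply \eqref{eq:ann}.
\end{proof}

\section{Reduction}\label{sec:reduction}

An SP $(A,S)$ is \emph{reduced} if $S\in\m^3$. It is \emph{trivial} if $S\in A^2$ and the $\partial_cS$ generate the bimodule $A$.

Identify $A$ with $\m/\m^2$. Up to cyclic equivalence, the quadratic part of a potential $S$ is a family of tensors
\[
q_{ij}(S)\in A_{ij}\otimes_{F_{ij}}A_{ji}\qquad(i<j),
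\]
where $yz\sim zy$ corresponds to $y\otimes z$. Over a field, any tensor with two factors can be written as $\sum y_r\otimes z_r$ with the $y_r$ linearly independent and the $z_r$ linearly independent. Moreover,
\begin{equation}\label{eq:support}
\text{the span of the $y_r$ and the span of the $z_r$ depend only on the tensor,}
\end{equation}
since they are the images of its two contraction maps. The cyclic derivatives of a quadratic potential span these images. So an SP with $S\in A^2$ is trivial exactly when $S\sim\sum y_rz_r$ for some system of arrows $(\by,\bz)$ in $A$.

\begin{defi}
A \emph{splitting} of $S$ is a system of arrows $(\bx,\by,\bz)$ and a potential $W\in\RA{\bx}\cap\m^3$ such that each $y_rz_r$ is a $2$-cycle and
\[
S\sim W+\sum_ry_rz_r.
\]
Its \emph{reduced part} is the SP given by $\bx$ and $W$. Its \emph{trivial part} is the SP given by $(\by,\bz)$ and $\sum y_rz_r$.
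\end{defi}

A splitting gives a right-equivalence from the direct sum of these two parts to $(A,S)$. Conversely, any right-equivalence from the direct sum of a reduced and a trivial SP to $(A,S)$ gives a splitting. Thus Theorem \ref{thm:main}(a) follows from the next statement.

\begin{thm}[Splitting Theorem]\label{thm:split}
Every potential $S$ has a splitting. Two splittings $(\bx,\by,\bz;W)$ and $(\bx',\by',\bz';W')$ of $S$ have right-equivalent trivial parts, and there is an isomorphism $\psi:\RA{\bx}\to\RA{\bx'}$ such that
\[
\psi(W)\sim W'\qquad\text{and}\qquad\psi(u)-u\in J(S)\quad\text{for all }u\in\RA{\bx}.
\]
\end{thm}

\begin{proof}
\emph{Existence.} Normalizing the tensors $q_{ij}(S)$, we obtain a system of arrows with
\[
S\sim W+\sum y_rz_r+Z,\qquad W\in\RA{\bx}\cap\m^3,\quad Z\in\m^\ell,
\]
for $\ell=3$. Suppose we have such an expression for some $\ell\ge3$. Rotating the terms of $Z$ gives $Z\sim Z_0+\sum(y_ru_r+w_rz_r)$, where $Z_0\in\RA{\bx}\cap\m^\ell$, and $u_r,w_r\in\m^{\ell-1}$ are parallel to $z_r,y_r$ respectively. Then
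\[
S\sim(W+Z_0)+\sum(y_r+w_r)(z_r+u_r)-\sum w_ru_r
\]
is an expression of the same kind, with remainder in $\m^{2\ell-2}\subseteq\m^{\ell+1}$. Under iteration, $W$, $\by$ and $\bz$ converge, and the classes of the arrows modulo $\m^2$ do not change. The limit is a splitting.

\emph{Uniqueness.} Interchanging the names within a pair if necessary, assume that $h(y_r)<t(y_r)$ and $h(y'_r)<t(y'_r)$ for all $r$. By \eqref{eq:support}, the families $\by$ and $\by'$ are bases of the same subbimodule of $\m/\m^2$, and so are $\bz$ and $\bz'$. Hence the two splittings have equally many pairs between any two vertices, and their trivial parts are right-equivalent. It also follows that
\[
(\bx,\by,\bz')\qquad\text{and}\qquad(\bx',\by,\bz')
\]
are systems of arrows. Let $I$ be the closed ideal generated by $\by$ and $\bz'$. By \eqref{eq:retract},
\[
\RA{\bx}\oplus I=\Lambda=\RA{\bx'}\oplus I.
\]
So the projection $\pi:\Lambda\to\RA{\bx'}$ along $I$ restricts to an isomorphism $\psi:\RA{\bx}\to\RA{\bx'}$. As $\pi$ kills both $\sum y_rz_r$ and $\sum y'_rz'_r$, we have $\psi(W)\sim\pi(S)\sim W'$.

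Finally, $y_r=\partial_{z_r}S$ in the first splitting and $z'_r=\partial_{y'_r}S$ in the second. By Lemma \ref{lem:J}, $\psi(u)-u\in I\subseteq J(S)$.
\end{proof}

We write $\red(A,S)$ for the reduced part. Since $J(S)=J(W)\oplus(\by,\bz)$, the inclusion $\RA{\bx}\subseteq\Lambda$ induces an isomorphism
\begin{equation}\label{eq:Pred}
\mathcal P(\red(A,S))\cong\mathcal P(A,S).
\end{equation}

\section{Mutations of species with potentials}\label{sec:mutations}

Fix a vertex $k$ that lies on no $2$-cycle, and put $e=e_k$ and $\ol e=1-e$. From now on $a$ ranges over the arrows with head $k$, $b$ over those with tail $k$, and $c$ over the others, while $\omega$ and $\nu$ range over $\B_k$. Note that $t(a)\ne h(b)$. Put
\[
B=\ol e\Lambda\ol e,\qquad P=e\Lambda\ol e=\bigoplus_{a,\omega}\omega aB,\qquad L=\ol e\Lambda e=\bigoplus_{b,\omega}Bb\omega.
\]
Comparing paths, we see that $B$ is the complete path algebra, on the vertices other than $k$, with arrows $c$ and $b\omega a$. The algebras $B$ and $\Lambda$ have the same necklaces. Hence every potential is cyclically equivalent to one in $B$, which is unique up to cyclic equivalence in $B$. We always take $S\in B$.

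\begin{defi}
Let $\wt A$ be the arrow span of the quiver with arrows $c$, composite arrows $[b\omega a]:t(a)\to h(b)$, and reversed arrows $a^*$, $b^*$. Put $\wt\Lambda=\RA{\wt A}$. Let $u\mapsto[u]$ be the embedding $B\to\wt\Lambda$ given by $c\mapsto c$ and $b\omega a\mapsto[b\omega a]$. The \emph{premutation} is $\wt\mu_k(A,S)=(\wt A,\wt S)$, where
\[
\wt S=[S]+\Delta,\qquad\Delta=\sum_{a,b,\omega}\omega^{-1}b^*[b\omega a]a^*.
\]
The \emph{mutation} is $\mu_k(A,S)=\red\wt\mu_k(A,S)$.
\end{defi}

We regard $B$ as a subalgebra of both $\Lambda$ and $\wt\Lambda$. Inside $\wt\Lambda$, put
\[
P^*=\bigoplus_{a,\omega}Ba^*\omega^{-1},\qquad L^*=\bigoplus_{b,\omega}\omega^{-1}b^*B.
\]
Define $B$-bimodule maps $P^*\otimes_{F_k}P\to B$ and $L\otimes_{F_k}L^*\to B$ by
\[
\langle a^*u,u'a'\rangle=\delta_{a,a'}\tau(uu')e_{t(a)},\qquad
\langle b'u,u'b^*\rangle=\delta_{b,b'}\tau(uu')e_{h(b)}\qquad(u,u'\in F_k).
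\]
The generators $a^*\omega^{-1}$ and $\omega^{-1}b^*$ are dual to the generators $\omega a$ and $b\omega$ of the projective $B$-modules $P$ and $L$. So these pairings identify
\[
P^*=\Hom_B(P,B),\qquad L^*=\Hom_B(L,B),
\]
compatibly with the actions of $B$ and $F_k$. Multiplication in $\Lambda$ defines a map of $F_k$-$B$-bimodules
\begin{equation}\label{eq:theta}
\theta:P\to L^*,\qquad\langle l,\theta(p)\rangle=lp;\qquad\text{explicitly,}\quad\theta(p)=\sum_{b,\omega}\omega^{-1}b^*[b\omega p].
\end{equation}

\begin{prop}\label{prop:functor}
A right-equivalence $\varphi:(A,S)\to(A',S')$ induces a right-equivalence $\wt\varphi:\wt\mu_k(A,S)\to\wt\mu_k(A',S')$ that agrees with $\varphi$ on $B$ and with $\xi\mapsto\varphi\xi\varphi^{-1}$ on $P^*$ and $L^*$.
\end{prop}

\begin{proof}
The map $\varphi$ carries $B,P,L$ onto $B',P',L'$. So $\xi\mapsto\varphi\xi\varphi^{-1}$ carries $P^*,L^*$ onto $P'^*,L'^*$, compatibly with the bimodule structures. Every arrow of $\wt A$ lies in $B$, $P^*$ or $L^*$. Use these maps to define $\wt\varphi$ on the arrows; it then agrees with them on all of $B$, $P^*$ and $L^*$. The same construction applied to $\varphi^{-1}$ gives its inverse. Also $\wt\varphi([S])=[\varphi(S)]\sim[S']$.

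Regard $\theta$ as an element of $\Hom_B(P,L^*)=L^*\otimes_BP^*$, and let $\Theta\in\wt\Lambda$ be its image under multiplication. Since $\varphi$ is multiplicative, it transports $\theta$ to $\theta'$, and so $\wt\varphi(\Theta)=\Theta'$. By \eqref{eq:theta} and the $F_k$-linearity of $\theta$,
\[
\Theta=\sum_{a,\nu}\theta(\nu a)a^*\nu^{-1}=\sum_\nu\nu\Delta\nu^{-1}\sim d_k\Delta.
\]
As $d_k\ne0$ in $F$, we conclude that $\wt\varphi(\Delta)\sim\Delta'$.
\end{proof}

\begin{lemma}\label{lem:twice}
Let $(A,S)$ be reduced. Let $\kappa$ be the embedding of $\Lambda$ into the complete path algebra of $\wt\mu_k^2(A,S)$ given by $a\mapsto a^{**}$, $b\mapsto-b^{**}$, $c\mapsto c$. The potential of $\wt\mu_k^2(A,S)$ has a splitting in which $\bx$ is the image under $\kappa$ of the arrows of $A$, $W=\kappa(S)$, and
\[
y_r=[b\omega a]-\kappa(b\omega a),\qquad r=(b,\omega,a).
\]
\end{lemma}

\begin{proof}
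Put $z_r=[a^*\omega^{-1}b^*]$. Then $(\bx,\by,\bz)$ is a system of arrows. By \eqref{eq:casimir}, the potential in question is cyclically equivalent to
\[
[S]+\sum[b\omega a][a^*\omega^{-1}b^*]+\sum b^{**}\omega^{-1}a^{**}[a^*\omega b^*]=[S]+\sum y_rz_r.
\]
Substitute $[b\omega a]=\kappa(b\omega a)+y_r$ in $[S]$ and rotate the terms that contain some $y_r$. This gives $[S]\sim\kappa(S)+\sum y_rw_r$, with $w_r\in\RA{\bx,\by}$ parallel to $z_r$. Replacing each $z_r$ by $z_r+w_r$ is triangular modulo $\m^2$, so it yields a system of arrows. This system is the required splitting.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(b)}]
The first assertion follows from Proposition \ref{prop:functor} and Theorem \ref{thm:split}. If $k$ lies on no $2$-cycle, then the trivial part $(C,T)$ of an SP has no arrows at $k$. For such a summand, the definition gives $\wt\mu_k\bigl((A_0,W)\oplus(C,T)\bigr)=\wt\mu_k(A_0,W)\oplus(C,T)$. Hence, on right-equivalence classes,
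\begin{equation}\label{eq:redmu}
\red\circ\,\wt\mu_k\circ\red=\red\circ\,\wt\mu_k.
\end{equation}
Premutation creates no $2$-cycles through $k$, so $\mu_k^2=\red\circ\,\wt\mu_k^2$. By Lemma \ref{lem:twice}, this fixes the class of a reduced SP.
\end{proof}

\section{Nondegeneracy}\label{sec:nondeg}

Let $A$ be \emph{$2$-acyclic}, that is, the arrow span of a quiver without $2$-cycles. Denote by $\U_A(k_1,\dots,k_\ell)$ the set of potentials whose successive mutations at $k_1,\dots,k_\ell$ are all $2$-acyclic. A potential is \emph{nondegenerate} if it belongs to all these sets. We give the space of potentials the topology with basic open sets $\{f\neq0\}$, where $f$ is a polynomial over $F$ in finitely many coefficients. If $F$ is infinite, any two nonempty open sets meet.

\begin{prop}\label{prop:open}
If $F$ is infinite, then $\U_A(k_1,\dots,k_\ell)$ is open and nonempty.
\end{prop}

\begin{proof}
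Put $k=k_1$. We have $S\in\U_A(k)$ if and only if every $q_{ij}(\wt S)$ has maximal rank. In that case the arrow span $A'$ of $\mu_k(A,S)$ depends only on $A$. If $\wt A$ has arrows in both directions between two vertices, then those in one direction are all composite and those in the other all belong to $A$. So the cubic terms of $S$ can be chosen to give arbitrary tensors $q_{ij}(\wt S)$, and $\U_A(k)\neq\varnothing$. Applying Theorem \ref{thm:main}(b) to one of its elements shows that $(A')'\cong A$.

Choose a maximal minor of each $q_{ij}(\wt S)$, and let $f(S)$ be the product of their norms from $F_{ij}$ to $F$. Then $\U_A(k)$ is the union of the resulting sets $\{f\ne0\}$. On each of them, run the existence proof of Theorem \ref{thm:split} with a fixed rule for rotating terms, taking for $\bx$ the arrows outside the chosen minors. By Cramer's rule, the first change of arrows requires only division by $f$. The later changes are the identity modulo $\m^2$ and require no division. Each coefficient of $W$ is fixed after a bounded number of steps, so it is a polynomial in the coefficients of $S$ and in $1/f$. Thus $S\mapsto W$ is continuous on $\{f\ne0\}$, and openness follows by induction on $\ell$.

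By induction there is also some $W\in\U_{A'}(k)\cap\U_{A'}(k_2,\dots,k_\ell)$. Write $\mu_k(A',W)=(A,S)$. By Theorem \ref{thm:main}(b), $S\in\U_A(k_1,\dots,k_\ell)$.
\end{proof}

We recover \cite[Corollaries 9.4 and 9.5]{LZ}.

\begin{coro}
If $F$ is uncountable, for instance $p$-adic, then $A$ has a nondegenerate potential. If $F$ is finite, then each $\U_A(k_1,\dots,k_\ell)$ becomes nonempty when $E/F$ is replaced by $KE/K$, for some finite extension $K/F$ linearly disjoint from $E/F$.
\end{coro}

\begin{proof}
In the first case, choose for each sequence a nonzero polynomial $f$ with $\{f\ne0\}\subseteq\U_A(k_1,\dots,k_\ell)$. These polynomials are defined over a countable subfield of $F$. Take the coefficients of $S$ algebraically independent over that subfield.

In the second case, apply Proposition \ref{prop:open} over the infinite field $F'$ which is the union of the extensions of $F$ of degree prime to $d$. A nonempty open set contains a potential with finitely many terms, and its coefficients generate a finite extension $K$ of degree prime to $d$. A splitting over $K$ remains a splitting over $F'$, so the successive mutations have the same quivers over both fields.
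\end{proof}

\section{Decorated representations and their mutations}\label{sec:reps}

\begin{defi}
A \emph{decorated representation} of $(A,S)$ is a pair $\M=(M,V)$, where $M$ is a representation and $V$ is a finite-dimensional $R$-module. It is \emph{right-equivalent} to a decorated representation $(M',V')$ of $(A',S')$ if $V\cong V'$ and $M$ is isomorphic to the pullback of $M'$ along a right-equivalence $(A,S)\to(A',S')$. Its \emph{reduced part} $\red\M$ is obtained by restricting $M$ to the subalgebra $\RA{\bx}$ of a splitting.
\end{defi}

In Theorem \ref{thm:split}, the elements $u$ and $\psi(u)$ act in the same way on $M$. Hence the class of $\red\M$ depends only on that of $\M$.

To treat premutation we need one fact from linear algebra. Define the \emph{type} of a diagram $N_1\xrightarrow{\alpha}U\xrightarrow{\beta}N_2$ of finite-dimensional vector spaces to be the triple
\[
(X,Y,s)=\Bigl(\ker\alpha,\ \im\beta,\ \dim\frac{\ker\beta}{\ker\beta\cap\im\alpha}\Bigr).
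\]

\begin{lemma}\label{lem:type}
Two such diagrams with the same composite $\lambda:N_1\to N_2$ and the same type are isomorphic, by an isomorphism which is the identity on $N_1$ and $N_2$.
\end{lemma}

\begin{proof}
Fix a complement $Y_0$ of $\im\lambda$ in $Y$, and lift it to $U$ along $\beta$. Since $\beta^{-1}(\im\lambda)=\im\alpha+\ker\beta$, the space $U$ is the direct sum of $\im\alpha$, this lift, and a complement of $\ker\beta\cap\im\alpha$ in $\ker\beta$. Thus $U\cong N_1/X\oplus Y_0\oplus U_0$ with $\dim U_0=s$, where $\alpha$ is the quotient map onto the first summand and $\beta=(\lambda,\text{inclusion},0)$.
\end{proof}

Let $N$ be a nilpotent $B$-module. Define $F_k$-vector spaces
\[
\Nin=P\otimes_BN=\bigoplus_aF_k\otimes_FN_{t(a)},\qquad
\Nout=L^*\otimes_BN=\bigoplus_bF_k\otimes_FN_{h(b)},
\]
where $ua\otimes n$ and $ub^*\otimes n$ correspond to $u\otimes n$ in the summands indexed by $a$ and $b$. The map \eqref{eq:theta} induces $\theta:\Nin\to\Nout$. Put $g_{b\omega a}=\partial_{[b\omega a]}[S]\in e_{t(a)}Be_{h(b)}$, and define the $F_k$-linear map
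\[
\gamma:\Nout\to\Nin,\qquad\gamma(b^*\otimes n)=\sum_{a,\omega}\omega a\otimes g_{b\omega a}n.
\]

Let $U$ be a finite-dimensional $F_k$-vector space. Actions of the arrows $a,b$ on $N\oplus U$ correspond bijectively to $F_k$-linear diagrams $\Nin\xrightarrow{\alpha}U\xrightarrow{\beta}\Nout$. Actions of the arrows $a^*,b^*$ correspond in the same way to diagrams $\Nout\xrightarrow{\ol\alpha}U\xrightarrow{\ol\beta}\Nin$. The correspondences are
\begin{equation}\label{eq:intrinsic}
\alpha(p\otimes n)=pn,\quad\langle l,\beta(m)\rangle=lm,\qquad
\ol\alpha(\eta\otimes n)=\eta n,\quad\langle\xi,\ol\beta(m)\rangle=\xi m,
\end{equation}
for $p\in P$, $l\in L$, $\eta\in L^*$, $\xi\in P^*$, $n\in N$ and $m\in U$. Explicitly,
\[
\beta(m)=\sum_{b,\omega}\omega^{-1}b^*\otimes b\omega m,\qquad
\ol\beta(m)=\sum_{a,\omega}\omega a\otimes a^*\omega^{-1}m=\sum_{a,\omega}\omega^{-1}a\otimes a^*\omega m.
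\]
For $N=\ol eM$ and $U=M_k$, the maps $\alpha,\beta,\gamma$ are those of \cite[Section 12]{LZ}.

\begin{lemma}\label{lem:relations}
\textup{(1)} The pair $(\alpha,\beta)$ extends the $B$-module $N$ to a representation of $(A,S)$ if and only if all $\partial_cS$ kill $N$ and
\[
\beta\alpha=\theta,\qquad\alpha\gamma=0,\qquad\gamma\beta=0.
\]
\textup{(2)} The pair $(\ol\alpha,\ol\beta)$ extends $N$ to a representation of $(\wt A,\wt S)$ if and only if all $\partial_cS$ kill $N$ and
\[
\ol\beta\ol\alpha=-\gamma,\qquad\ol\alpha\theta=0,\qquad\theta\ol\beta=0.
\]
\end{lemma}

\begin{proof}
(1) The equation $\beta\alpha=\theta$ says that each product $b\omega a$ acts as prescribed by $N$. The resulting $\Lambda$-module is then nilpotent. We have $\partial_bS=\sum_{a,\omega}\omega ag_{b\omega a}$ and $\partial_aS=\sum_{b,\omega}g_{b\omega a}b\omega$. Using \eqref{eq:casimir}, we get
\[
\alpha\gamma(b^*\otimes n)=(\partial_bS)n,\qquad
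\gamma\beta(m)=\sum_{a,\nu}\nu^{-1}a\otimes(\partial_aS)\nu m,
\]
which proves (1).

(2) We have $\partial_c\wt S=[\partial_cS]$ and
\[
\partial_{[b\omega a]}\wt S=g_{b\omega a}+a^*\omega^{-1}b^*,\qquad
\partial_{a^*}\wt S=\theta(a),\qquad
\partial_{b^*}\wt S=\sum_{a,\omega}[b\omega a]a^*\omega^{-1}.
\]
Using \eqref{eq:casimir} again, we get
\begin{gather*}
(\gamma+\ol\beta\ol\alpha)(b^*\otimes n)=\sum_{a,\omega}\omega a\otimes(\partial_{[b\omega a]}\wt S)n,\\
\ol\alpha\theta(a\otimes n)=(\partial_{a^*}\wt S)n,\qquad
\theta\ol\beta(m)=\sum_{b,\nu}\nu^{-1}b^*\otimes(\partial_{b^*}\wt S)\nu m.
\end{gather*}
So the stated conditions are the Jacobian relations. They also imply nilpotency. Indeed, they allow each passage $a^*\omega^{-1}b^*$ through $k$ to be replaced by $-g_{b\omega a}$, which lies in the arrow ideal $\m_B$ of $B$. A path of length $\ell$ with both ends different from $k$ therefore acts as an element of $\m_B^{\lceil\ell/2\rceil}$.
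\end{proof}

We now recall the definition in \cite{LZ}. Let $\M=(M,V)$ be a decorated representation and $N=\ol eM$. Choose an $F_k$-linear retraction $\rho:\Nout\to\ker\gamma$ and an $F_k$-linear section $\sigma:\ker\alpha/\im\gamma\to\ker\alpha$. The \emph{premutation} $\wt\mu_k(\M)=(\ol M,\ol V)$ has the same $B$-module $N$ and the same $V_i$ for $i\neq k$. At $k$ it is given by
\begin{gather*}
\ol M_k=\frac{\ker\gamma}{\im\beta}\oplus\im\gamma\oplus\frac{\ker\alpha}{\im\gamma}\oplus V_k,\qquad
\ol V_k=\frac{\ker\beta}{\ker\beta\cap\im\alpha},\\
\ol\alpha=(-\pi\rho,\,-\gamma,\,0,\,0)^{\mathsf T},\qquad\ol\beta=(0,\,\iota,\,\iota\sigma,\,0),
\end{gather*}
where $\pi$ and $\iota$ denote quotient maps and inclusions. The \emph{mutation} is $\mu_k(\M)=\red\wt\mu_k(\M)$.

By the \emph{type} $(X,Y,s,v)$ of a decorated representation we mean the type $(X,Y,s)$ of its diagram at $k$, followed by $v=\dim V_k$. All dimensions here are over $F_k$.

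\begin{prop}\label{prop:swap}
Let $\M$ have type $(X,Y,s,v)$. Then $\wt\mu_k(\M)$ is a decorated representation of $(\wt A,\wt S)$ of type
\[
(Y,X,v,s).
\]
Up to isomorphism, it is the only one of this type that extends $N$ and $(V_i)_{i\ne k}$. In particular, it does not depend on $\rho$ and $\sigma$.
\end{prop}

\begin{proof}
The definition gives $\ol\beta\ol\alpha=-\gamma$, $\ker\ol\alpha=\im\beta$ and $\im\ol\beta=\ker\alpha$. Since $\theta=\beta\alpha$, it follows that $\ol\alpha\theta=0$ and $\theta\ol\beta=0$. So $\ol M$ is a representation by Lemma \ref{lem:relations}. The image of $\ol\alpha$ is the sum of the first two summands of $\ol M_k$, and the kernel of $\ol\beta$ is the sum of the first and the last. This gives the type.

By Lemma \ref{lem:relations}, the diagram of every representation of $(\wt A,\wt S)$ extending $N$ has composite $-\gamma$. Uniqueness now follows from Lemma \ref{lem:type}.
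\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(c)}]
Let $\M$ be the pullback of $\M'$ along a right-equivalence $\varphi$. By Proposition \ref{prop:functor} and Lemma \ref{lem:J}, the pullback of $\wt\mu_k(\M')$ along $\wt\varphi$ is a decorated representation of $(\wt A,\wt S)$ that extends $N$ and $(V_i)_{i\neq k}$. The maps $\varphi$ and $\wt\varphi$ identify $B,P,L,P^*,L^*$ and their pairings with the primed ones. So they identify $\Nin$, $\Nout$ and the four maps \eqref{eq:intrinsic} as well, and hence they preserve types. By Proposition \ref{prop:swap}, this pullback is isomorphic to $\wt\mu_k(\M)$. Thus $\wt\mu_k$ is well defined on right-equivalence classes, and so is $\mu_k$.

The arrows of a trivial summand act as zero and play no part in $\alpha$, $\beta$ and $\gamma$. Therefore \eqref{eq:redmu} holds for decorated representations too. If $(A,S)$ is reduced, Lemma \ref{lem:twice} then shows that $\mu_k^2(\M)$ is right-equivalent to the pullback $\M''$ of $\wt\mu_k^2(\M)$ along $\kappa$.

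The elements $y_r=[b\omega a]-\kappa(b\omega a)$ lie in the Jacobian ideal, so $\M''$ extends the same $B$-module $N$ as $\M$. Hence the diagrams of both have composite $\theta$. In terms of the direct sums that describe $\Nin$ and $\Nout$, the second premutation starts from the diagram $(\ol\alpha,\ol\beta)$. Two applications of Proposition \ref{prop:swap} therefore return the type $(X,Y,s,v)$. Pulling back along $\kappa$ only changes the sign of the outgoing map, which does not affect the type. By Lemma \ref{lem:type}, $\M''\cong\M$.
\end{proof}

\section{A mutation invariant}\label{sec:invariant}

Lemma \ref{lem:relations} also yields \cite[Theorem 10.6]{LZ}.

\begin{coro}
The algebras $\ol e\,\mathcal P(A,S)\,\ol e$ and $\ol e\,\mathcal P(\mu_k(A,S))\,\ol e$ are isomorphic. Moreover, $\mathcal P(A,S)$ is finite-dimensional if and only if $\mathcal P(\mu_k(A,S))$ is.
\end{coro}

\begin{proof}
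By \eqref{eq:Pred} we may replace $\mu_k$ by $\wt\mu_k$. Both algebras are then quotients of $B$. For the second, this follows from the replacement of paths at the end of the proof of Lemma \ref{lem:relations}, since $J(\wt S)$ is closed.

By \eqref{eq:ann}, the two kernels coincide if the same $B$-modules $N$ extend to representations of $(A,S)$ and of $(\wt A,\wt S)$. By Lemma \ref{lem:relations}, either kind of extension forces $(\partial_cS)N=0$, $\theta\gamma=0$ and $\gamma\theta=0$. Conversely, under these conditions we get extensions of both kinds by factoring $\theta$ and $-\gamma$ through their images.

Finally, we have the finite sum
\[
\Lambda=F_k+B+\sum\omega aB+\sum Bb\nu+\sum\omega aBb\nu.
\]
So $\mathcal P(A,S)$ is finite-dimensional if and only if $\ol e\,\mathcal P(A,S)\,\ol e$ is. The same applies to $(\wt A,\wt S)$.
\end{proof}

\section{Other developments}\label{sec:other}

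Theorem \ref{thm:main} and its corollaries are due to Labardini-Fragoso and Zelevinsky, and for quivers to Derksen, Weyman and Zelevinsky. The following ingredients of our proof also come from earlier work.
\begin{itemize}
\item The iteration that produces a splitting, the computation in Lemma \ref{lem:twice} with its use through \eqref{eq:redmu}, and the genericity argument of Section \ref{sec:nondeg} are those of \cite{DWZ,LZ}, in condensed form.
\item The closest precedent for the uniqueness proof in Theorem \ref{thm:split} is the proof by Greuel and Pfister \cite{GP} of the splitting lemma for commutative power series. They use the implicit function theorem to restrict to a smooth subspace on which the two quadratic terms agree. In our setting, the order on the vertices divides the trivial arrows into two canonical halves, and the ideal $(\by,\bz')$ kills both quadratic terms. Since this ideal lies in $J(S)$, the same step handles representations.
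\item Proposition \ref{prop:functor} is a basis-free form of the construction in \cite[Lemma 8.4]{LZ}, which follows \cite{DWZ}. Dual bimodules and their canonical elements were used for potentials by Nguefack \cite{N}. Here the duals are taken over $B$.
\item The description of Jacobian relations as critical points of a trace, used in Lemma \ref{lem:J}, is well known; see \cite{G}.
\item The equalities $\ker\ol\alpha=\im\beta$ and $\im\ol\beta=\ker\alpha$ appear in the proof of \cite[Theorem 10.13]{DWZ}. A decomposition like the one in Lemma \ref{lem:type} is used by Labardini-Fragoso and Mou \cite[Section 4]{LM} to compute a double mutation. We use these data as complete invariants, so that we never have to compute how $\gamma$ changes under a right-equivalence.
\end{itemize}

Mutations for other classes of species have been developed by Demonet \cite{D}, Nguefack \cite{N}, Bautista and L\'opez-Aguayo \cite{BL1,BL2}, and Fei \cite{F}. We make no claim about those settings. The table lists the steps at which our proof departs from \cite{DWZ,LZ}.

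\begin{center}
\small\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|p{0.25\textwidth}|p{0.36\textwidth}|p{0.27\textwidth}|}
\hline
Step & In \cite{DWZ,LZ} & Here\\
\hline
Invariance of $J(S)$ & Cyclic Leibniz and chain rules & One trace identity\\
\hline
Uniqueness of reduced parts & \cite[4.9--4.12, 10.5]{DWZ} and the appendix on $D$-algebras & The quotient by $(\by,\bz')$\\
\hline
Premutation of a right-equivalence & Inversion of structured block matrices & Duality over $B$\\
\hline
Premutation of representations & Separate explicit isomorphisms for splitting data, right-equivalences and involutivity; a second-order chain rule & Lemma \ref{lem:type} and the exchange of types\\
\hline
\end{tabular}
\end{center}

\end{document}
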